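# A spin-1 spin-orbit- and Rabi-coupled Bose–Einstein condensate solver with a cost independent of the couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a solver for the Gross–Pitaevskii equation of a harmonically trapped spin-1 condensate in one and two dimensions, with spin-orbit coupling $\gamma$ and Rabi coupling $\Omega$. Its number of unknowns, time step and error constants are independent of $\gamma$ and $\Omega$, except near one value of $|\Omega|/\gamma^2$. Near that value no fixed linear approximation space can be uniformly accurate for all the initial data considered. The ground-state energy is approximated to accuracy $\varepsilon$ with $O(\log^{2d+1}(1/\varepsilon))$ unknowns in $d$ dimensions. Dynamics switched on smoothly from a stationary state is computed on any finite time interval in $O(\varepsilon^{-\nu})$ operations, for every $\nu>0$. After a sudden quench the scheme still converges uniformly, with an order arbitrarily close to one. The bounds refer to the equation on the whole space, and the required regularity of the solution is proved.

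**Method summary**

*Nature of problem:* Stationary states and dynamics of a trapped spin-1 condensate with arbitrarily strong couplings.

*Solution method:* Galerkin projection on Fourier modes near the harmonics of the band minimum, preconditioned imaginary-time descent, and Gauss collocation in real time.

*Restrictions:* Repulsive interactions and no magnetization constraint. The paper contains proofs only, and no computations are reported.

## 1. Introduction

Ravisankar, Vudragović, Muruganandam, Balaž and Adhikari [1] published split-step Crank–Nicolson programs for the Gross–Pitaevskii (GP) equation of a spin-1 Bose–Einstein condensate (BEC) with spin-orbit (SO) and Rabi couplings. They illustrated them at $\gamma=0.5$ and left large $\gamma$ aside. Fourier splitting codes are also available [2], as are high-order splittings with exactly integrated substeps [3,4]. Ground states can now be computed by preconditioned conjugate gradients [5], and spinor BECs in general by Riemannian optimization [6].

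At strong SO coupling the condensate typically oscillates on the length scale $1/\gamma$, and the band splittings are of order $\gamma^2+|\Omega|$. The uniform grids of Refs. [1–5] must then be refined as $\gamma$ grows. To our knowledge, no existing solver for this equation has an error bound uniform in $\gamma$ and $\Omega$. Here we construct one and prove such bounds.

The closest earlier work is as follows. Bao and Cai [7] studied strong-coupling limits of two-component ground states and used a gauge transformation that removes one-dimensional SO coupling when $\Omega=0$. Harmonic expansions of stripe states are familiar for homogeneous gases [8]. Uniformly accurate schemes exist for equations with one fast time frequency [9], and Shi and Lubich [10] gave second-order schemes for the scalar semiclassical equation with several carrier waves.

Our proofs use Kreiss's bounded-derivative principle [11], the Brezis–Gallouet argument [12], Agmon estimates [13] and the stability theory of Gauss methods [14]. The new step is a set of weighted estimates, uniform in the couplings, which show that the trapped solution stays near a small set of wave vectors on every finite time interval.

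Section 2 states the model, Section 3 the method and Section 4 the results. A summary follows in Section 5. The proofs are in two Appendices.

## 2. The Gross–Pitaevskii equation and its lowest band

For $d=1,2$ and $\psi:\mathbb R^d\to\mathbb C^3$, the equations of Ref. [1] can be written as

$$i\partial_t\psi=A\psi+V\psi+\mathcal N(\psi),\qquad \mathcal N(\psi)=c_0\rho\,\psi+c_2(\mathbf F\cdot\Sigma)\psi. \tag{1}$$

Here $\rho=|\psi|^2$, $\mathbf F=\psi^\dagger\Sigma\psi$, and $\Sigma$ is the vector of spin-1 matrices. The operator $A=A(-i\nabla)$ has the symbol

$$A(k)=\tfrac12|k|^2+\mathbf B(k)\cdot\Sigma-E_0 .$$

In 1D, $\mathbf B=\Omega\,\mathbf e_x+\gamma k\,\mathbf e_a$ with $a=x,y$ or $z$. In 2D, $\mathbf B=(\Omega+\eta\gamma k_y,-\gamma k_x,0)$, with $\eta=1,-1,0$ for Rashba, Dresselhaus and equal-mixture coupling. We take $\gamma\ge0$.

The constant $E_0$ only changes a global phase. It is chosen so that the lowest band $\omega(k)=\frac12|k|^2-|\mathbf B(k)|-E_0$ has minimum zero. We write $H=A+V$, $\langle x\rangle=(1+|x|^2)^{1/2}$, and $\|\cdot\|$ for the $L^2$ norm.

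We assume that there are $\sigma\in(0,1]$ and $k_0\in\mathbb R^d$ such that

$$1+\omega(k)\ge\sigma\langle q(k)\rangle^2,\qquad q(k)=\min_\pm|k\pm k_0| . \tag{2}$$

Table 1, derived in Appendix A.1, shows when this holds with a fixed $\sigma$. We call the 1D couplings $a=y,z$ and the 2D coupling $\eta=0$ *perpendicular*.

**Table 1.** Parameters in condition (2), for any $0<\lambda\le1$.

| Coupling | Range | $E_0$ | $k_0$ | $\sigma$ |
|---|---|---|---|---|
| 1D, $a=x$ | all $\gamma,\Omega$ | $-\gamma^2/2-\lvert\Omega\rvert$ | $\gamma$ | $1/2$ |
| perpendicular | $\lvert\Omega\rvert\le(1-\lambda)\gamma^2$ | $-\gamma^2/2-\Omega^2/(2\gamma^2)$ | $(\gamma^2-\Omega^2/\gamma^2)^{1/2}\mathbf e_x$ | $\lambda/8$ |
| perpendicular | $\lvert\Omega\rvert\ge(1+\lambda)\gamma^2$ | $-\lvert\Omega\rvert$ | $0$ | $\lambda/4$ |
| Rashba, Dresselhaus | $\lvert\Omega\rvert\ge\lambda\gamma^2$ | $-\gamma^2/2-\lvert\Omega\rvert$ | $\gamma\mathbf e_y$ | $\lambda/4$ |
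| any | all $\gamma,\Omega$ | $\min(\frac12\lvert k\rvert^2-\lvert\mathbf B\rvert)$ | $0$ | $1/(4+4\gamma^2)$ |

Every choice of couplings is thus covered, and $\sigma$ can degenerate in only two ways. Either $\gamma\to\infty$ with $|\Omega|/\gamma^2\to1$ for perpendicular coupling, or $\gamma\to\infty$ with $\Omega/\gamma^2\to0$ for Rashba or Dresselhaus coupling.

The trap $V(t,x)$ is a real quadratic polynomial in $x$ with $V\ge0$ and $1+V\ge\sigma\langle x\rangle^2$. This includes $|x|^2/2$, as well as moving and breathing traps. The interactions satisfy $c_0\ge0$ and $c_0+c_2\ge0$. Since $|\mathbf F|\le\rho$, each term of the energy

$$E(\psi)=\langle\psi,H\psi\rangle+\tfrac12\int\big(c_0\rho^2+c_2|\mathbf F|^2\big)$$

is nonnegative.

The *protocol* $p(t)$ is the vector formed by $c_0$, $c_2$ and the coefficients of $V$. It is smooth, with $|p^{(l)}(t)|\le M_l$ for $0\le t\le T$ and $l\ge0$. For constant $p$, a *stationary state* solves $H\phi+\mathcal N(\phi)=\mu\phi$ with $\|\phi\|=1$. A *ground state* minimizes $E$ under $\|\phi\|=1$, and we denote its energy by $E_g$.

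**Convention.** The positive constants $C,\beta,K_*,\tau_*$ may depend on $\sigma$, $T$, the $M_l$, a bound $M$ on the data, and the orders of approximation. They have no other dependence on $\gamma$, $\Omega$ or $k_0$.

## 3. Details about the method

**Space discretization.** Fix $K\ge3$ and the periodic box $\Lambda=[-K,K]^d$. Let $\kappa$ be a point of the lattice $(\pi/K)\mathbb Z^d$ nearest to $k_0$, and set

$$S_K=\{\,l+n\kappa:\ l\in(\pi/K)\mathbb Z^d,\ |l|\le K,\ n\in\mathbb Z,\ |n|\le K\,\}.$$

Let $X_K$ be the space of $\mathbb C^3$-valued Fourier sums with wave vectors in $S_K$, and let $\Pi$ be the orthogonal projection of $L^2(\Lambda)$ onto it. Counting modes and using the Cauchy–Schwarz inequality gives

$$\dim X_K\le CK^{2d+1},\qquad \|u\|_\infty\le CK^{3/2}\|u\|\quad(u\in X_K). \tag{3}$$

We write $E_\Lambda$ for the energy on the periodic box and $E_K$ for its minimum on the unit sphere of $X_K$. When $u\in X_K$ is compared with a function on $\mathbb R^d$, it is extended by zero.

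The operator $A$ consists of one $3\times3$ block per mode. For the other terms, give each mode one label $(l,n)$, so that $u(x)=U(x,\kappa\cdot x)$ with $U(x,y)=\sum u_{l,n}e^{i(l\cdot x+ny)}$.

A zero-padded fast Fourier transform (FFT) in $d+1$ variables gives the coefficients of $\mathcal N(U)$ exactly. Adding those with equal $l+n\kappa$ gives $\Pi\mathcal N(u)$. The entries of $\Pi V\Pi$ are explicit Fourier coefficients of a polynomial on $\Lambda$. They depend only on $(l-l',n-n')$, so this matrix is also applied by FFT. Both operations cost $O(K^{2d+1}\log K)$.

**Imaginary time.** For normalized $u\in X_K$ and $\alpha>0$, put $G=(\alpha+A)^{-1}$ and $g=\Pi(Hu+\mathcal N(u))$. One step is

$$z=-G\Big(g-\frac{\operatorname{Re}\langle u,Gg\rangle}{\langle u,Gu\rangle}\,u\Big),\qquad u^+=\frac{u+z}{\|u+z\|}. \tag{4}$$

This is a preconditioned gradient step of the kind used in Ref. [15], with the couplings included in the preconditioner.

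**Real time.** Let $\mathsf a=(a_{ij})$, $b_i$ and $\xi_i$ be the coefficients, weights and nodes of the $m$-stage Gauss method. Put $t_n=n\tau$, $t_{ni}=t_n+\xi_i\tau$ and $\mathcal F(t,u)=-i\Pi(Hu+\mathcal N(u))$. Starting from $u^0=\Pi(\psi(0)|_\Lambda)$, we compute

$$U_i=u^n+\tau\sum_ja_{ij}\mathcal F(t_{nj},U_j),\qquad u^{n+1}=u^n+\sum_i(b^T\mathsf a^{-1})_i\,(U_i-u^n). \tag{5}$$

The stages are found by fixed-point iteration from $U_i=u^n$. The terms with $A$ are kept on the left and inverted mode by mode, while those with $V$ and $\mathcal N$ are taken from the previous iterate.

## 4. Analytic results

We begin with stationary states.

**Theorem 1.** *Let $p$ be constant and $K\ge K_*$. For each stationary state $\phi$ with $\mu\le M$ there is a normalized $u\in X_K$ with*

$$\|u-\phi\|+|E_\Lambda(u)-E(\phi)|\le Ce^{-\beta K}.$$

*Every ground state has $\mu\le C$, and $|E_K-E_g|\le Ce^{-\beta K}$.*

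By (3), accuracy $\varepsilon$ requires only $O(\log^{2d+1}(1/\varepsilon))$ unknowns. The step size and descent rate in imaginary time are also independent of the couplings.

**Proposition 2.** *If $E_\Lambda(u)\le M$ and $\alpha\ge CK^3$ with $C$ sufficiently large, then*

$$E_\Lambda(u^+)\le E_\Lambda(u)-\langle z,(\alpha+A)z\rangle .$$

*Hence $\langle z,(\alpha+A)z\rangle\le M/n$ in at least one of the first $n$ steps. Moreover, $z=0$ exactly when $u$ is a critical point of $E_\Lambda$ on the unit sphere of $X_K$.*

As in Ref. [1], descent may lead to an excited state, so several initial states should be tried.

The main result concerns the dynamics.

**Theorem 3.** *Let $T>0$, let $\psi$ solve (1) on $\mathbb R^d$, and let $u^n$ be given by (5).*

*(a) Smooth switching. Suppose that $\psi(0)$ is a stationary state for $p(0)$ with $\mu\le M$, and that $p^{(l)}(0)=0$ for all $l\ge1$. For any $m\ge1$ and $s\ge2$, if $K\ge K_*$ and $\tau K^2\le\tau_*$, then*

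$$\max_{t_n\le T}\|u^n-\psi(t_n)\|\le C\,(\tau^m+K^{-s}).$$

*(b) General data. Suppose only that $\|\psi(0)\|=1$ and $\|H(0)\psi(0)\|\le M$. For $m\ge2$, $\tau\le\tau_*$ and $K=\tau^{-1/2+1/(4m+4)}$,*

$$\max_{t_n\le T}\|u^n-\psi(t_n)\|\le C\,\tau^{m/(m+1)}.$$

*In both cases the stage iteration converges and $\|u^n\|=\|u^0\|$. The error bounds persist if the iteration is stopped after $C\log(1/\tau)$ sweeps.*

In case (a), take $\tau\sim\varepsilon^{1/m}$ and $K\sim\varepsilon^{-1/s}$ with $s>2m$. Given $u^0$, accuracy $\varepsilon$ then costs

$$O\big(\varepsilon^{-1/m-(2d+1)/s}\log^2(1/\varepsilon)\big)$$

arithmetic operations. The exponent can be made arbitrarily small.

Case (b) includes the protocol of Ref. [1], in which $c_0$ is changed suddenly in a ground state. It also includes sudden changes of $c_2$ or of the trap (see Lemma A.2). Its cost is $O(\varepsilon^{-(d+3/2)(1+1/m)})$. Neither cost depends on $\gamma$ or $\Omega$.

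For comparison, (2) shows that a normalized state of bounded energy has only $O(|k_0|^{-2})$ of its mass in $|k|\le|k_0|/2$. A Fourier grid centred at $k=0$, as in Refs. [2–5], must therefore reach wave numbers of order $\gamma$ in rows 1, 2 and 4 of Table 1. Its cost grows without bound with $\gamma$ at fixed accuracy.

Finally, the exceptional ratios cannot be removed from Theorem 3(b).

**Proposition 4.** *Let $V=|x|^2/2$. There are absolute constants $M$ and $c>0$ with the following property for large $\gamma$. Any linear space that approximates all normalized $\psi(0)$ with $\|H\psi(0)\|\le M$ to within $1/2$ has dimension at least*

- *$c\gamma$, for Rashba or Dresselhaus coupling with $\Omega=0$;*
- *$c\sqrt\gamma$, for perpendicular coupling with $|\Omega|=\gamma^2$.*

## 5. Summary

We have described a solver for the trapped spin-1 GP equation whose error and cost are bounded independently of the SO and Rabi couplings, away from one exceptional ratio. It converges exponentially for stationary states and to any prescribed order for smoothly switched dynamics. Its real-time step conserves the norm. The errors due to the finite box are included in all bounds.

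The result has limits. Pure Rashba coupling is covered for every $\gamma$, but not uniformly as $\gamma\to\infty$. After a sudden quench the proved uniform order stays below one. The constants grow with $T$ and with the interaction strengths, so the value of $\gamma$ at which the method overtakes existing codes remains to be measured.

## Appendix A. Uniform estimates

### A.1. The lowest band

Write $b=|\mathbf B(k)|$. We verify Table 1 row by row.

*Row 1.* The bound $b\le\gamma|k|+|\Omega|$ gives $\omega\ge\frac12(|k|-\gamma)^2$, and $\omega$ vanishes at one of $\pm\gamma$.

*Rows 2 and 3.* Here $b^2=\gamma^2k_x^2+\Omega^2$, and in 2D the term $k_y^2/2$ is simply added to $\omega$. In row 2,

$$\omega=\frac{(b-\gamma^2)^2}{2\gamma^2}=\frac{\gamma^2(k_x^2-|k_0|^2)^2}{2(b+\gamma^2)^2}\ge\frac\lambda8\,(|k_x|-|k_0|)^2,$$

because $b+\gamma^2\le\gamma(|k_x|+2\gamma)$ and $|k_0|\ge\sqrt\lambda\,\gamma$. In row 3, $b\le|\Omega|+\gamma^2k_x^2/(2|\Omega|)$ gives $\omega\ge\frac12k_x^2(1-\gamma^2/|\Omega|)\ge\lambda k_x^2/4$.

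*Row 4.* After reflecting $k_y$ if necessary, $b=|\gamma k+|\Omega|\mathbf e_y|$. Use $b\le(b^2+b_0^2)/(2b_0)$ with $b_0=\gamma^2+|\Omega|$, which is an equality at $k_0$. This gives $\omega\ge|\Omega||k-k_0|^2/(2b_0)\ge\lambda|k-k_0|^2/4$.

*Row 5.* We have $b\le\gamma|k|+|\Omega|$ and $E_0\le-|\Omega|$, so $\omega\ge|k|^2/4-\gamma^2$. Since also $\omega\ge0$, we obtain $(1+\gamma^2)(1+\omega)\ge1+|k|^2/4$.

### A.2. Weighted norms

With $\hat u$ the unitary Fourier transform, define

$$w(k)=1+\min_{n\in\mathbb Z}\big(|k-nk_0|+|n|\big),\qquad \|u\|_{(s)}=\|w^s\hat u\|+\|\langle x\rangle^su\|,\qquad Q(u)=\|\langle q\rangle\hat u\|^2 .$$

The function $w$ is even and 1-Lipschitz, $w-1$ is subadditive, and $w\le3\langle q\rangle$. For $R\ge1$, the set $\{w\le R\}$ is covered by $O(R)$ balls of radius $R$, so its measure is at most $CR^3$. By (2), $\sigma Q(u)\le\langle u,(1+A)u\rangle$.

For a bounded real Lipschitz function $f(x)$,

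$$\operatorname{Re}\langle f^2u,Au\rangle=\langle fu,Afu\rangle-\tfrac12\big\||\nabla f|\,u\big\|^2. \tag{A.1}$$

The couplings are absent from the last term. Indeed, the SO term is of first order and Hermitian, so its commutator with $f$ makes a purely imaginary contribution. The same calculation in $k$-space, with $V\ge0$, gives

$$\operatorname{Re}\langle g^2\hat u,\widehat{Vu}\rangle\ge-C\big\||\nabla g|\,\hat u\big\|^2 \tag{A.2}$$

for bounded real Lipschitz $g(k)$.

Let $\mathcal N(u_1,u_2,u_3)=c_0(u_1^\dagger u_2)u_3+c_2(u_1^\dagger\Sigma u_2)\cdot\Sigma u_3$.

**Lemma A.1.** *For even $s\ge0$:*

1. *$\|u\|_{L^4}^4\le CQ(u)\|u\|^2$ and $\|u\|_{L^6}^2\le CQ(u)$.*
2. *$\|\hat u\|_{L^1}\le C\|u\|_{(2)}$ and $\|u\|_\infty^2\le C(1+Q(u))\log(2+\|u\|_{(2)})$.*
3. *$\|w^{s-|\alpha|}\partial^\alpha\hat u\|\le C\|u\|_{(s)}$ for multi-indices $|\alpha|\le s$. In particular, $\|Vu\|_{(s)}\le C\|u\|_{(s+2)}$ for any quadratic polynomial $V$ with bounded coefficients.*
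4. *$\|\mathcal N(u_1,u_2,u_3)\|_{(s)}\le C\sum_i\|u_i\|_{(s)}\prod_{j\ne i}\|u_j\|_{(2)}$.*
5. *$\|u\|_{(s+2)}\le C\|(1+H)u\|_{(s)}$.*

*Proof.* (1) Split $\hat u$ according to which of $\pm k_0$ is nearer. Then $u=\sum_\pm e^{\pm ik_0\cdot x}u_\pm$ with $\sum\|u_\pm\|_{H^1}^2=Q(u)$. Apply the Gagliardo–Nirenberg inequalities to $u_\pm$.

(2) The measure bound gives $\int_{w>R}w^{-4}\le C/R$ and $\int w^{-4}\le C$. The latter proves the first claim. For $R\ge2$, splitting at $q=R^2$ gives $\int_{w\le R}\langle q\rangle^{-2}\le C\log R$. Hence

$$\|\hat u\|_{L^1}\le C(Q(u)\log R)^{1/2}+CR^{-1/2}\|u\|_{(2)} .$$

Take $R=2+\|u\|_{(2)}^2$.

(3) On a unit cube, $w$ is comparable to a constant $W\ge1$. The interpolation inequality on that cube gives

$$W^{s-|\alpha|}\|\partial^\alpha\hat u\|_{L^2}\le C\big(\|\hat u\|_{H^s}+W^s\|\hat u\|_{L^2}\big).$$

Square and sum over the cubes.

(4) Use $w(k_1+k_2+k_3)^s\le C\sum w(k_i)^s$, Young's inequality and part (2).

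(5) Let $h=(1+H)u$ and $f=\min(\langle x\rangle,N)^{s+1}$. Testing with $f^2u$ and using (A.1) and $A\ge0$ gives

$$\sigma\|\langle x\rangle fu\|^2\le\|\langle x\rangle fu\|\,\|\langle x\rangle^sh\|+C\|\langle x\rangle^su\|^2 .$$

With $g=\min(w,N)^{s+1}$, (A.2) and (2) give in the same way

$$\tfrac\sigma9\|wg\hat u\|^2\le\|wg\hat u\|\,\|w^s\hat h\|+C\|w^s\hat u\|^2 .$$

Letting $N\to\infty$ yields $\|u\|_{(s+2)}\le C(\|h\|_{(s)}+\|u\|_{(s)})$. Now use induction, starting from $\|u\|\le\|h\|$. ∎

### A.3. Stationary states

**Lemma A.2.** *A stationary state with $\mu\le M$ satisfies $\|\phi\|_{(s)}\le C$ for each $s$, and*

$$\|e^{|x|}\phi\|+\|e^{|x|/2}A\phi\|\le C,\qquad |\hat\phi(k)|\le Ce^{-\beta w(k)} .$$

*Every ground state has $\mu\le C$.*

*Proof.* We have $\sigma Q(\phi)\le1+\mu$, so $\|\mathcal N(\phi)\|\le C$ by Lemma A.1(1). Parts (4) and (5) of that lemma, applied to $(1+H)\phi=(1+\mu)\phi-\mathcal N(\phi)$, then bound all the norms $\|\phi\|_{(s)}$.

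*Decay in $x$.* Take $f=e^{\min(|x|,N)}$. Since $\phi^\dagger\mathcal N(\phi)\ge0$, (A.1) gives

$$\int\big(V-\mu-\tfrac12\big)f^2|\phi|^2\le0. \tag{A.3}$$

The bracket exceeds 1 outside a fixed ball, so $\|f\phi\|\le C$. Let $N\to\infty$. The bound on $A\phi=(\mu-V)\phi-\mathcal N(\phi)$ follows.

*Decay in $k$.* Fix $R\ge1$ and $0\le a\le1/R$. Put

$$g=e^{a\min(w-1,N)},\qquad y(a)=\|\langle q\rangle g\hat\phi\|,$$

and let $y_0$ be a uniform upper bound for $y(0)$. The weight $g$ is even and submultiplicative. Applying Lemma A.1(1) to the function with Fourier transform $g|\hat\phi|$ therefore gives $\|g\,\widehat{\mathcal N(\phi)}\|\le Cy^3$.

Let $\tilde g=g\min(1,(w-R)_+)$. Then $|\nabla\tilde g|\le2g\mathbf 1_{w\ge R}$, and $\|\mathbf 1_{w\ge R}\,g\hat\phi\|\le3y/R$. Testing the equation with $\tilde g^2\hat\phi$ and using (A.2) gives

$$\|\langle q\rangle\tilde g\hat\phi\|^2\le C(y^2+y^4)/R .$$

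Since $g\le e$ wherever $\tilde g\ne g$,

$$y\le e\,y_0+C(y+y^2)/\sqrt R .$$

Choose $R$ so large that $y=3y_0$ violates this inequality. By continuity in $a$, we get $y(1/R)<3y_0$ for all $N$. Hence $\|e^{w/R}\hat\phi\|\le C$.

The decay in $x$ makes $\hat\phi$ uniformly bounded and Lipschitz. Thus $|\hat\phi|\ge|\hat\phi(k)|/2$ on a ball about $k$ of radius $|\hat\phi(k)|/C$. This gives $|\hat\phi(k)|^{2+d}\le Ce^{-2w(k)/R}$.

*Ground states.* Let $\omega(k_*)=0$, and let $\chi$ be a unit null vector of $A(k_*)$. The polynomial $\chi^\dagger A(k)\chi$ is nonnegative, vanishes at $k_*$ and has unit Hessian. It therefore equals $\frac12|k-k_*|^2$. A fixed Gaussian multiplied by $\chi e^{ik_*\cdot x}$ thus has energy at most $C$. Hence $\mu\le2E_g\le C$. ∎

### A.4. Time derivatives

Write $\psi_j=\partial_t^j\psi$. The parameter $\delta$ below allows for a fast switching of duration $\delta$.

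**Lemma A.3.** *Let $\|\psi(0)\|\le1$, $\|H(0)\psi(0)\|\le C$, $|p|\le C$ and $\int_0^T|p'|\le C$. Then $\|\psi\|_{(2)}+\|\psi_1\|\le C$ on $[0,T]$.*

*Suppose in addition that $\psi(0)$ is a Schwartz function and that, for some $0<\delta\le1$ and all $l\ge1$,*

$$|p^{(l)}|\le C_l\delta^{-l},\qquad \int_0^T|p^{(l)}|\le C_l\delta^{1-l},\qquad\|\psi_l(0)\|\le C_l\delta^{1-l}.$$

*Then, on $[0,T]$ and with constants independent of $\delta$,*

$$\|\psi_j\|_{(2r)}\le C_{j,r}\,\delta^{1-j-r}\qquad(j,r\ge0,\ j+r\ge1). \tag{A.4}$$

*Proof.* For fixed couplings, the norms $\|\cdot\|_{(s)}$ are equivalent to the usual harmonic Sobolev norms. Local existence for $s\ge2$, and persistence of regularity while $\|\psi\|_{(2)}$ stays bounded, are then standard. It suffices to prove a priori bounds for Schwartz solutions, and the first assertion extends to general data by density.

*Step 1: the first derivative.* The norm is conserved. Lemma A.1(1) gives $|dE/dt|\le C|p'|(1+E)$, so $E$, $Q(\psi)$ and $\|\mathcal N(\psi)\|$ are bounded. Equation (1) and Lemma A.1(5) then give $\|\psi\|_{(2)}\le Cy$, where $y=2+\|\psi_1\|$. Differentiating (1) in time and using Lemma A.1(2), we find

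$$y'\le C|p'|\,y+Cy\log y .$$

Gronwall's inequality for $\log y$ proves the first assertion.

*Step 2: higher derivatives.* Differentiating (1) $j$ times gives

$$i\psi_{j+1}=H\psi_j+G_j. \tag{A.5}$$

Here $G_j$ is a linear combination of terms $V^{(l)}\psi_{j-l}$ with $l\ge1$, and of terms $\mathcal N^{(l)}(\psi_{a_1},\psi_{a_2},\psi_{a_3})$ with $l+a_1+a_2+a_3=j$. The superscript $(l)$ means that the coefficients are differentiated $l$ times.

Let $j\ge2$. Assume inductively that $\|\psi_a\|\le C\delta^{1-a}$ for $1\le a\le j-1$, and that $\|\psi_a\|_{(2)}\le C\delta^{-a}$ for $a\le j-2$. In each cubic term we put a factor of highest index in $L^2$ and the other two in $L^\infty$.

In $G_{j-1}$ those two indices are at most $j-2$, so $\|G_{j-1}\|\le C\delta^{1-j}$. By (A.5) and Lemma A.1(5),

$$\|\psi_{j-1}\|_{(2)}\le CY,\qquad Y=\|\psi_j\|+\delta^{1-j}.$$

The terms of $G_j$ are bounded as follows.

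- The term $V'\psi_{j-1}$ is at most $C|p'|Y$.
- Every other term with $l\ge1$ is at most $C|p^{(l)}|\delta^{l-j}$.
- A term with $l=0$ that contains $\psi_j$ is at most $CY$.
- Any other term with $l=0$ is at most $C\delta^{1-j}$, unless $j=2$ and it contains $\psi_1$ twice. In that case it is at most $C\|\psi_1\|_{(2)}\le CY$.

Since $H$ is symmetric,

$$Y'\le\|G_j\|\le C(1+|p'|)Y+C\sum_{l=1}^j|p^{(l)}|\delta^{l-j}.$$

Gronwall's inequality gives $Y\le C\delta^{1-j}$. This closes the induction and proves (A.4) for $r=0,1$.

*Step 3: higher norms.* Suppose that (A.4) holds for some $r\ge1$ and all $j$. By (A.5) and Lemma A.1(5),

$$\|\psi_j\|_{(2r+2)}\le C\big(\|\psi_j\|_{(2r)}+\|\psi_{j+1}\|_{(2r)}+\|G_j\|_{(2r)}\big).$$

The first two terms are at most $C\delta^{-j-r}$. By Lemma A.1(4), the cubic part of $G_j$ is at most $C\delta^{1-j-r}$. By Lemma A.1(3) and induction on $j$,

$$\|V^{(l)}\psi_{j-l}\|_{(2r)}\le C\delta^{-l}\|\psi_{j-l}\|_{(2r+2)}\le C\delta^{-j-r}.$$

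This proves (A.4) for $r+1$. ∎

## Appendix B. Convergence of the method

### B.1. Periodization

Let $u^{\rm per}(x)=\sum_{n\in\mathbb Z^d}u(x+2Kn)$. Both periodization and $\Pi$ commute with $A$. For this reason the couplings never enter the consistency error.

**Lemma B.1.** *For even $s\ge4$,*

$$\sup_\Lambda|u^{\rm per}-u|+\sup_\Lambda|\Pi u^{\rm per}-u|\le CK^{3-s}\|u\|_{(s+2)} .$$

*In $L^2(\Lambda)$ the same bound holds with $K^{4-s}$ in place of $K^{3-s}$.*

*Proof.* Lemma A.1(3) and $\int w^{-4}\le C$ give $\langle x\rangle^s|u|\le C\|u\|_{(s+2)}$. Summing over the translates bounds $u^{\rm per}-u$.

Lemma A.1(3) and the Sobolev embedding on unit cubes also give $w^s|\hat u|\le C\|u\|_{(s+2)}$. The Fourier coefficients of $u^{\rm per}$ are $(2\pi)^{d/2}(2K)^{-d}\hat u(k)$. Since $|\kappa-k_0|\le1$, every lattice point with $w\le K$ lies in $S_K$. At most $CK^dR^3$ lattice points have $w\le R$. Dyadic summation therefore bounds the sum of the omitted coefficients by $CK^{3-s}\|u\|_{(s+2)}$. ∎

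### B.2. Proof of Theorem 1

Put $P=\Pi\phi^{\rm per}$. By Lemmas A.2 and B.1, $\|P\|_\infty\le C$. Repeating the two summations of Lemma B.1 with the exponential bounds of Lemma A.2 gives

$$\|P-\phi\|_{L^2(\Lambda)}+\|(A\phi)^{\rm per}-A\phi\|_{L^2(\Lambda)}\le Ce^{-\beta K}.$$

Moreover, $\langle P,AP\rangle=\langle P,(A\phi)^{\rm per}\rangle$, $V\le CK^2$ on $\Lambda$, and $\phi$ is exponentially small outside $\Lambda$. Each term of $E_\Lambda(P)$ is therefore exponentially close to the corresponding term of $E(\phi)$. Normalizing $P$ proves the first claim, after decreasing $\beta$. Applied to a ground state, it gives $E_K\le E_g+Ce^{-\beta K}$.

For the converse, let $v$ minimize $E_\Lambda$ among all normalized periodic $H^1$ functions. Then $E_\Lambda(v)\le E_K\le C$, so its chemical potential is bounded. The argument of (A.3) applies on the torus with $f=e^{|x|}$, and gives $\int_\Lambda e^{2|x|}|v|^2\le C$.

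Choose uniformly Lipschitz functions $f_1,f_2$ with $f_1^2+f_2^2=1$, such that $f_1=1$ for $|x|\le K-1$ and $f_1=0$ for $|x|\ge K$. Adding (A.1) for $f_1$ and $f_2$, and using $A\ge0$, we get

$$\langle f_1v,Af_1v\rangle\le\langle v,Av\rangle+Ce^{-2K}.$$

Multiplication by $f_1$ does not increase the other terms of the energy, and $\|f_1v\|^2\ge1-Ce^{-2K}$. Thus $f_1v/\|f_1v\|$ is a trial function on $\mathbb R^d$ with energy at most $E_K+Ce^{-2K}$. ∎

### B.3. Proof of Proposition 2

By construction $\operatorname{Re}\langle u,z\rangle=0$. Hence

$$Z^2:=\langle z,(\alpha+A)z\rangle=-\operatorname{Re}\langle g,z\rangle .$$

By (3), $\|Vu+\mathcal N(u)\|\le CK^3$, so $Z\le M^{1/2}+CK^3\alpha^{-1/2}$. For the stated $\alpha$ this gives $\|z\|\le\alpha^{-1/2}Z\le1$. Taylor's formula and (3) now yield

$$E_\Lambda(u+z)\le E_\Lambda(u)-2Z^2+\langle z,Az\rangle+CK^3\|z\|^2\le E_\Lambda(u)-Z^2 .$$

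Since $\|u+z\|\ge1$ and all terms of the energy are nonnegative, normalization does not increase the energy. Summing over the steps gives the bound $M/n$. Finally, $z=0$ exactly when $g$ is a real multiple of $u$. ∎

### B.4. Proof of Theorem 3

We use the following facts about the $m$-stage Gauss method [14]. Its stage order is $m$, its weights are positive, and $b_ia_{ij}+b_ja_{ji}=b_ib_j$. The eigenvalues of $\mathsf a$ have positive real parts. The last fact, together with the self-adjointness of $A$, bounds $(1+i\tau\,\mathsf a\otimes A)^{-1}$ by a constant depending only on $m$.

*Step 1: a smooth reference solution $\tilde\psi$.* In case (a), put $\delta=1$ and $\tilde\psi=\psi$. Since $\psi_j(0)=(-i\mu)^j\psi(0)$, Lemma A.3 applies.

In case (b), put $\delta=\tau^{m/(m+1)}$. Let $\tilde\psi(0)$ be the spectral projection of $\psi(0)$ onto $H(0)\le1/\delta$. It is a finite sum of eigenfunctions, hence a Schwartz function. Evolve it with the protocol

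$$\tilde p(t)=(1-\zeta(t/\delta))\,p_*+\zeta(t/\delta)\,p(t).$$

Here $p_*$ has the trap $V(0)$ and no interaction, and $\zeta$ increases smoothly from $0$ near $0$ to $1$ on $[1,\infty)$. This protocol satisfies the assumptions of Section 2 on $V$, $c_0$ and $c_2$, because they are convex conditions. Also

$$\|\tilde\psi_j(0)\|=\|H(0)^j\tilde\psi(0)\|\le M\delta^{1-j},$$

so (A.4) holds for $\tilde\psi$.

Both $\psi$ and $\tilde\psi$ are bounded in $\|\cdot\|_{(2)}$. Their initial data differ by at most $M\delta$, and their equations differ only for $t\le\delta$. An $L^2$ Gronwall estimate gives $\|\psi-\tilde\psi\|\le C\delta$ on $[0,T]$.

*Step 2: consistency.* Put $P=\Pi\tilde\psi^{\rm per}$. For an integer $r\ge2$ chosen in Step 4, let

$$\vartheta=K^6\delta^{-1}(K^2\delta)^{-r},$$

and suppose that $\vartheta\le1$. Lemma B.1 with $s=2r$ and (A.4) give

$$\|P-\tilde\psi\|\le C\vartheta,\qquad\|P\|_\infty\le C,\qquad\|\partial_t^jP\|\le C\delta^{1-j}\quad(1\le j\le m+1).$$

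Let $f$ be the sum of the trap and interaction terms in the equation for $\tilde\psi$. Then $i\partial_tP=AP+\Pi f^{\rm per}$ exactly. By Lemma A.1 and (A.4), $\|f\|_{(2r+2)}\le C\delta^{-1-r}$. Apply Lemma B.1 to $f$ and to $\tilde\psi$, and use $V\le CK^2$ on $\Lambda$. This gives

$$\|\partial_tP-\mathcal F(t,P)\|\le C\vartheta+C\,I(t).$$

Here $I=0$ in case (a), and $I=\mathbf 1_{[0,\delta]}$ in case (b). By Taylor's formula, $P$ satisfies the stage and update equations of the Gauss method with defects of norm at most

$$D_n=C\big(\tau^{m+1}\delta^{-m}+\tau\vartheta+\tau I(t_n)\big).$$

*Step 3: stability.* Set $R=2+\sup_t\|P\|_\infty$. For the moment, replace $\mathcal N(v)$ by $\mathcal N(v\min(1,R/|v|))$, which is globally Lipschitz. For small $\tau K^2$ the stage iteration is then a contraction with factor at most $1/2$.

Define

$$e=u^n-P(t_n),\qquad e_i=U_i-P(t_{ni}),\qquad\Delta_i=\mathcal F(t_{ni},U_i)-\mathcal F(t_{ni},P(t_{ni})),$$

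and let $e^+$ be the error at $t_{n+1}$. Then

$$e_i=e+\tau\sum_ja_{ij}\Delta_j+d_i,\qquad e^+=e+\tau\sum_ib_i\Delta_i+d_0,\qquad\|d_i\|\le D_n .$$

Invert $1+i\tau\,\mathsf a\otimes A$ and absorb the remaining terms, which are of relative size $O(\tau K^2)$. This gives $\|e_i\|\le C(\|e\|+D_n)$. Inverting $\mathsf a$ gives the same bound for $\tau\|\Delta_i\|$.

Since $\Pi H\Pi$ is self-adjoint, $\operatorname{Re}\langle\Delta_i,e_i\rangle\le C\|e_i\|^2$. The algebraic relation between $a_{ij}$ and $b_i$ now yields

$$\|e^+-d_0\|^2=\|e\|^2+2\tau\sum_ib_i\operatorname{Re}\langle\Delta_i,e_i-d_i\rangle\le\big((1+C\tau)\|e\|+CD_n\big)^2 .$$

The initial error is at most $C\vartheta$ in case (a) and $C(\vartheta+\delta)$ in case (b). Summing over the steps bounds all nodal and stage errors by $C\mathcal E$, where

$$\mathcal E=\tau^m+\vartheta\quad\text{in case (a)},\qquad\mathcal E=(\tau/\delta)^m+\vartheta+\delta\quad\text{in case (b)}.$$

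*Step 4: choice of parameters.* In case (a), choose $r$ with $2r-6\ge s$, so that $\vartheta\le K^{-s}$. In case (b),

$$(\tau/\delta)^m=\delta,\qquad\tau K^2=\tau^{1/(2m+2)},\qquad K^2\delta=\tau^{-1/(2m+2)}.$$

Hence $\vartheta\le\delta$ for $r$ large enough.

In both cases $K^{3/2}(\mathcal E+\tau)$ is small. In case (a) this follows from $\tau K^2\le\tau_*$ and $s\ge2$. In case (b) it follows from $K^{3/2}\delta=\tau^{1/4-5/(8m+8)}$ and $m\ge2$.

Since $\|\partial_tP\|\le C$ and the iteration contracts, every stage iterate lies within $C(\mathcal E+\tau)$ of $P(t_{ni})$. By (3), its maximum is therefore below $R$. The modification of $\mathcal N$ never acts, and the estimates hold for the scheme (5) itself. Together with Steps 1 and 2, this proves both error bounds.

After $C\log(1/\tau)$ sweeps the iteration error is $O(\tau^{m+1})$. By the update formula in (5), it can be absorbed in $D_n$. Finally, $\operatorname{Re}\langle v,\mathcal F(t,v)\rangle=0$ for $v\in X_K$, so the same algebraic relation gives $\|u^{n+1}\|=\|u^n\|$ when the stages are solved exactly. ∎

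### B.5. Proof of Proposition 4

In the first case $\omega$ vanishes on the circle $|k|=\gamma$. In the second, $\omega\le k_x^4/(8\gamma^2)$ on the $k_x$ axis. So there are $J\ge c\gamma$, respectively $J\ge c\sqrt\gamma$, points $k_j$ at mutual distance at least 2 with $\omega(k_j)\le1$.

Let $\chi_j$ be a lowest unit eigenvector of $A(k_j)$. The polynomial $\chi_j^\dagger A(k)\chi_j$ is nonnegative, has unit Hessian and is at most 1 at $k_j$. It is therefore at most 3 for $|k-k_j|\le1$.

Take $\hat u_j=\chi_j\varphi(k-k_j)$, where $\varphi$ is a fixed smooth bump supported in the unit ball. The supports are disjoint, and both $A$ and $V$ are local in $k$. Hence $\langle u,Hu\rangle\le M\|u\|^2$ on the span of the $u_j$, with an absolute constant $M$.

By the min–max principle, $H$ has at least $J$ eigenvalues in $[0,M]$. Any space of dimension less than $J$ is orthogonal to some normalized combination $\psi(0)$ of the corresponding eigenfunctions. This state satisfies $\|H\psi(0)\|\le M$ and is at distance 1 from the space. ∎
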